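\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\vv}{\mathsf v}
\newcommand{\ceq}{\mathsf c_{\rm eq}}
\newcommand{\cmon}{\mathsf c_{\rm mon}}
\newcommand{\case}[1]{\smallskip\noindent CASE #1:\ }
\newcommand{\claim}[1]{\smallskip\noindent{\bf #1.}\ }
\numberwithin{equation}{section}

\begin{document}

\title[Residue fields and the monotone catenary degree]{Residue fields and the monotone catenary degree of monoids of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
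Let $R$ be a weakly Krull Mori domain with nonzero conductor whose localizations at height-one primes are Noetherian and have at most two branches. Geroldinger and Reinhart proved that the monoid of $v$-invertible $v$-ideals has finite monotone catenary degree if the residue fields at the singular primes are finite. We extend this theorem to monoids of non-invertible ideals, and we determine all perfect residue fields for which it holds. For invertible ideals, these are the algebraic extensions of finite fields and the algebraically closed fields of positive characteristic. For the monoid of all nonzero ideals of a one-dimensional Noetherian domain, they are the finite fields and the algebraically closed fields of positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

An ideal of a domain may have many factorizations into irreducible ideals, and one would like to know how they are related. This paper asks when any two of them can be joined by small steps along which the length changes in one direction only. We start with the invariant that measures this and with the known results, and then we describe the new ones.

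Let $H$ be an atomic monoid. Its catenary degree is the least $N$ such that any factorization of an element can be turned into any other by repeatedly exchanging at most $N$ atoms for at most $N$ atoms. If the lengths of the intermediate factorizations are required to form a monotone sequence, one obtains Foroutan's monotone catenary degree $\cmon(H)$ (\cite{Fo}). It is finite for cancellative finitely generated monoids and for Krull monoids with finite class group (\cite{Fo}). In C-monoids, monotonicity can be achieved except for the two outer steps (\cite{FG}). For one-dimensional local Noetherian domains with finite normalization and finite residue field, Hassler proved finiteness when there are at most two branches, and he gave a counterexample with three branches (\cite{Ha}). Seminormal weakly Krull domains are treated in \cite{GKR}.

Our starting point is the work of Geroldinger and Reinhart \cite{GR}. Let $R$ be a weakly Krull Mori domain with nonzero conductor, and call a height-one prime $\mathfrak p$ singular if it contains the conductor. Their main theorem, in its form for domains (\cite[Theorem 5.13 and Corollary 5.14]{GR}), says that the monoid $\I_v^*(R)$ of $v$-invertible $v$-ideals has finite monotone catenary degree if, for every singular $\mathfrak p$, the ring $R_{\mathfrak p}$ is Noetherian, has at most two branches, and has a finite residue field. For the monoid $\I_r(R)$ of all nonzero $r$-ideals, which need not be cancellative, they obtain the same conclusion when this monoid is finitely generated up to a free factor (\cite[Theorem 4.15]{GR}). This forces one branch and a finite residue field at each singular prime. Later work on these monoids concerns quadratic orders (\cite{BrGR}), stable domains (\cite{BGR}), and sets of lengths (\cite{GK}).

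In Section \ref{4} we prove that the monotone catenary degree of $\I_r(R)$ is finite under the assumptions on the rings $R_{\mathfrak p}$ that were made for $\I_v^*(R)$. We also admit infinite residue fields. Algebraically closed fields of positive characteristic are allowed for usual and for divisorial ideals, and for $\I_v^*(R)$ all algebraic extensions of finite fields are allowed as well. In each case the weak successive distance is finite, and the Structure Theorems for Sets of Lengths and for Unions hold (Theorem \ref{main}). The proof rests on the observation that all but boundedly many atoms in a factorization of an ideal act on this ideal as scalars. Products of such scalars are controlled by results on algebraic groups, which are collected in Section \ref{3}.

In Section \ref{5} we show that no further perfect residue field can be admitted. More precisely, fix a perfect field $k$ and let $R$ range over the one-dimensional local Noetherian domains with finite normalization, at most two branches, and residue field $k$. Then the following holds (Theorem \ref{class}).
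\begin{itemize}
\item The monoid of invertible ideals has finite monotone catenary degree for all $R$ if and only if $k$ is algebraic over a finite field or algebraically closed of positive characteristic.
\item The monoid of nonzero ideals has finite monotone catenary degree for all $R$ if and only if $k$ is finite or algebraically closed of positive characteristic.
\end{itemize}
In particular, there are counterexamples over every field of characteristic zero, including $\mathbb C$. The classification also holds for all imperfect fields that are not separably closed; imperfect separably closed fields are the only ones that we leave undecided. The Noetherian hypothesis and the bound on the number of branches cannot be dropped for any residue field (Proposition \ref{other}).

\section{Background on factorizations and ideal systems}\label{2}

Our terminology is that of \cite{GHK,GR}. Intervals $[a,b]$ consist of integers, and $\|\cdot\|$ is the $1$-norm on $\Z^m$. For a subset $X$ of an abelian group, $X^n$ is the set of products of $n$ elements of $X$. A \emph{monoid} is a commutative semigroup with identity in which $a=au$ holds only for invertible $u$.

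\smallskip\noindent{\bf Factorizations.}
Let $H$ be a reduced atomic monoid, and let $\pi$ be the canonical map from the free abelian monoid over its atoms onto $H$. For $a\in H$ we put $\mathsf Z(a)=\pi^{-1}(a)$, $\mathsf Z_n(a)=\{z\in\mathsf Z(a)\mid |z|=n\}$, and $\mathsf L(a)=\{|z|\mid z\in \mathsf Z(a)\}$. The distance $\mathsf d(z,z')$ is the larger of the lengths of $z$ and $z'$ after their common atoms have been removed. An \emph{$N$-chain} is a finite sequence in $\mathsf Z(a)$ whose consecutive members have distance at most $N$. We write $z\sim_N z'$ if $z$ and $z'$ are joined by an $N$-chain all of whose members have the same length. The invariants $\cmon(H)$, $\ceq(H)$, and $\delta_w(H)$ are the least $N\in\N_0\cup\{\infty\}$ such that, for all $a\in H$, respectively,
\begin{itemize}
\item any $z,z'\in\mathsf Z(a)$ are joined by an $N$-chain with monotone lengths,
\item $z\sim_N z'$ for all $z,z'\in \mathsf Z(a)$ with $|z|=|z'|$,
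\item for all $n<l$ in $\mathsf L(a)$ there are $z\in\mathsf Z_n(a)$ and $z'\in\mathsf Z_l(a)$ with $\mathsf d(z,z')\le N(l-n)$.
\end{itemize}
They are called the \emph{monotone catenary degree}, the \emph{equal catenary degree}, and the \emph{weak successive distance}. Clearly, $\ceq(H)\le\cmon(H)$.

\smallskip\noindent{\bf Sets of lengths.}
The \emph{Structure Theorem for Sets of Lengths} holds for $H$ if there are $M\in\N$ and a finite set $\Delta\subset\N$ such that every $L=\mathsf L(a)$ satisfies
\[
L\subset[y-M,y'+M]\quad\text{and}\quad (L+e\Z)\cap[y,y']\subset L
\]
for some $y\le y'$ in $L$ and some $e\in\Delta$. In this case the set $\Delta(H)$ of differences of consecutive elements of sets of lengths is finite. Let $\mathcal U_n(H)$ be the union of the sets of lengths containing $n$ (and $\mathcal U_n(H)=\{n\}$ if $H$ is trivial), and let $\rho_n(H)=\sup\mathcal U_n(H)$. The \emph{Structure Theorem for Unions} holds if there are $e,M\in\N$ such that, for all large $n$, the set $\mathcal U_n(H)$ lies in $n+e\Z$ and contains all elements of this class between $\min\mathcal U_n(H)+M$ and $\rho_n(H)-M$.

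\begin{lemma}\label{known}
Let $H$ be a reduced atomic monoid whose sets of lengths are finite.
\begin{enumerate}
\item Suppose that $H$ is a finite direct product of monoids $H_i$ which satisfy the Structure Theorem for Sets of Lengths and for which $\ceq(H_i)$ and $\delta_w(H_i)$ are finite. Then $H$ has the same three properties, and $\cmon(H)<\infty$.
\item If $\Delta(H)$ is finite and there is an $M\in\N$ with $\rho_{n+1}(H)\le\rho_n(H)+M$ for all $n$, then the Structure Theorem for Unions holds.
\item Suppose that there are $e,M\in\N$ such that $n,l\in\mathsf L(a)$ and $l-n>M$ always imply $n+e,\,l-e\in\mathsf L(a)$. Then the Structure Theorem for Sets of Lengths holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1 see \cite[Theorem 3.8 and Lemma 3.5]{GR}, and for 2 see \cite[Theorem 2.2]{FGKT} (the case $\Delta(H)=\emptyset$ is trivial).

3. Repeated application of the assumption shows that $L=\mathsf L(a)$ contains $(L+e\Z)\cap[\min L+M,\max L-M]$. If this set is nonempty, let $y$ and $y'$ be its extreme elements. Otherwise let $y=y'=\min L$. In both cases the definition is satisfied with the bound $2M+e$.
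\end{proof}

For $g,x\in\Z^m$ we write $g\sqsubseteq x$ if $g_ix_i\ge0$ and $|g_i|\le|x_i|$ for all $i$. The next lemma is a standard consequence of Graver's sign-compatible decompositions (\cite{Gra}).

\begin{lemma}\label{graver}
Let $\Phi\colon\Z^m\to\Z^2$ be a homomorphism and $N\in\N$. There are a finite set $\mathcal G\subset\ker\Phi\setminus\{0\}$ and $C\in\N$ such that, for every $x\in\Z^m$, we have $\|x\|\le C(1+\|\Phi(x)\|)$ or $Ng\sqsubseteq x$ for some $g\in\mathcal G$.
\end{lemma}

\begin{proof}
By Dickson's Lemma, the graph of $\Phi$ has only finitely many $\sqsubseteq$-minimal nonzero elements. Let $\mathcal G$ be the set of all $g$ for which $(g,0)$ is one of them. By induction on the norm, $(x,\Phi(x))$ is a sum of minimal elements $(g,\Phi(g))\sqsubseteq(x,\Phi(x))$. At most $\|\Phi(x)\|$ summands have $\Phi(g)\ne0$. If $Ng\not\sqsubseteq x$ for all $g\in\mathcal G$, then there are at most $N|\mathcal G|$ other summands.
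\end{proof}

\noindent{\bf Ideal systems.}
Let $R$ be a domain, $\widehat R$ its complete integral closure, and $\mathfrak X(R)$ its set of height-one primes. For ideal systems $r$ on $R$ we refer to \cite{HK}. As in \cite{GR}, all $r$-ideals are assumed to be ring ideals. We denote by $\I_r(R)$ the semigroup of nonzero $r$-ideals under $r$-multiplication, and by $\I_r^*(R)$ the submonoid of $r$-invertible ones. The divisorial ideals form the system $v$, and they are $r$-ideals for every $r$. The ring ideals form the system $d$, for which the subscript is omitted.

By a \emph{local order} we mean a one-dimensional local Noetherian domain $R$ whose integral closure $\overline R=\widehat R$ is a finitely generated $R$-module. Then $\overline R$ is a semilocal principal ideal domain. The number of its maximal ideals is the \emph{rank} (or number of branches) of $R$. The monoid $\I^*(R)$ consists of the nonzero principal ideals.

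\section{Product sets in algebraic groups}\label{3}

We need conditions under which some power $X^N$ of a subset $X$ of an abelian group is a subgroup. Note that then $X^{\nu N}=X^N$ for all $\nu\in\N$ and $XX^{-1}\subset X^N$.

\begin{lemma}\label{group}
Let $\Gamma$ be a subgroup and $X$ a nonempty subset of an abelian group. Suppose that $X$ is covered by $m$ cosets of $\Gamma$, that $X^n$ contains a coset of $\Gamma$, and that $x^e\in\Gamma$ for all $x\in X$, where $m,n,e\in\N$. Then $X^N$ is a group for every multiple $N\ge n+e^m$ of $e$.
\end{lemma}

\begin{proof}
Let $x\in X$ and $Y=x^{-1}X$. The group $\langle Y\rangle$ contains $\Gamma$ as a subgroup of index at most $e^m$. Since $1\in Y$, we get $Y^{N-n}\Gamma=\langle Y\rangle$. As $Y^n$ contains a coset of $\Gamma$, it follows that $Y^N=\langle Y\rangle$, and so $X^N=x^N\langle Y\rangle=\langle Y\rangle$.
\end{proof}

A subset of an affine space over a field $k$ is \emph{definable} if it is given by a first-order formula in the language of rings with parameters from $k$. Varying the parameters in a fixed formula gives a \emph{definable family}. The following lemma is a version of the indecomposability theorem. For algebraically closed fields it is classical (see \cite[Proposition 2.2]{Bo}), and for large finite fields results of this kind are due to Hrushovski and Pillay \cite{HP}.

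\begin{lemma}\label{indec}
Let $k$ be algebraically closed or an infinite algebraic extension of a finite field, let $\mathbf G$ be a commutative affine algebraic group over $k$, and let $X\subset\mathbf G(k)$ be nonempty and definable. Then there are $m,n\in\N$ and a subgroup $\Gamma\subset \mathbf G(k)$ such that $X$ is covered by $m$ cosets of $\Gamma$ and $X^n$ contains a coset of $\Gamma$. If $k$ is algebraically closed, then the same $m$ and $n$ can be used for all members of a definable family.
\end{lemma}

\begin{proof}
It suffices to write $X=X_1\cup\ldots\cup X_m$ and to find $x_i\in X_i$ and $\nu\in\N$ such that each $(x_i^{-1}X_i)^\nu$ is a group. Indeed, we then take for $\Gamma$ the product of these groups and put $n=m\nu$. Let $b=\max\{1,\dim\mathbf G\}$.

\case{1} $k$ is algebraically closed.

By Chevalley's Theorem, $X$ is a finite union of irreducible constructible sets $X_i$, and their number is bounded in a definable family. Let $x_i\in X_i$ and $Y=x_i^{-1}X_i$. The closures of $\{1\}\subset Y\subset Y^2\subset\ldots$ are irreducible, so they are constant from $Y^b$ on. Their limit $\mathbf K$ is a closed submonoid of $\mathbf G$, hence a subgroup. Since $Y^b$ contains a dense open subset of $\mathbf K$, we have $Y^{2b}=\mathbf K$.

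\case{2} $k$ is an infinite algebraic extension of a finite field.

The field $k$ is perfect and pseudo algebraically closed (\cite[Corollary 11.2.4]{FJ}). An extension $L\subset L'$ of such fields is elementary if restriction is an isomorphism of their absolute Galois groups (\cite[Corollary 20.3.4]{FJ}). Since $k$ has at most one extension of each degree, the absolute Galois group of every elementary extension of $k$ restricts isomorphically to that of $k$. Hence every inclusion between elementary extensions of $k$ is elementary. In other words, the elementary diagram of $k$ is model complete, and so $X$ is existentially definable. Thus $X$ is a projection of the set of $k$-points of an affine algebraic set. Taking the irreducible components of the Zariski closure of this set of $k$-points, we write $X$ as a finite union of nonempty sets $f(\mathbf Y(k))$, where $\mathbf Y$ is a geometrically irreducible $k$-variety and $f\colon\mathbf Y\to\mathbf G$ is a morphism.

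Consider one of these sets. After a translation, $f(y)=1$ for some $y\in\mathbf Y(k)$. By CASE 1, the product map $\mathbf Y^b\to\mathbf G$ is dominant onto a closed subgroup $\mathbf K$. On a dense open subset of $\mathbf Y^b$ its fibers have dimension $b\dim\mathbf Y-\dim\mathbf K$ and bounded degree. Let $F\subset k$ be a sufficiently large finite field over which all these data are defined. By the Lang--Weil estimates \cite{LW}, the open subset has at least $\frac12|F|^{b\dim\mathbf Y}$ points over $F$, each of its fibers has $O(|F|^{b\dim\mathbf Y-\dim\mathbf K})$ points, and $|\mathbf K(F)|=O(|F|^{\dim\mathbf K})$. Therefore $S=f(\mathbf Y(F))^b$ satisfies $1\in S$ and $|S|\ge\varepsilon|\mathbf K(F)|$, where $\varepsilon>0$ is independent of $F$.

Let $\nu>2/\varepsilon$, and let $P$ be the stabilizer of $S^\nu$. If $S\not\subset P$, then $|SP|\ge2|P|$, and Kneser's Addition Theorem gives
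\[
|S^\nu|\ge\nu(|SP|-|P|)\ge\nu|S|/2>|\mathbf K(F)|,
\]
which is absurd. Hence $S\subset P$ and $S^\nu=P$. So $f(\mathbf Y(k))^{b\nu}$ is a directed union of groups.
\end{proof}

We shall apply this to unit groups of Artinian rings by means of Greenberg's construction (\cite{Gre}).

\begin{lemma}\label{witt}
Let $A$ be an Artinian local ring with infinite perfect residue field $k$ of positive characteristic, and let $B$ be a finite commutative $A$-algebra. Then $B$ can be identified with an affine space over $k$ in such a way that the ring operations are polynomial and all $A$-submodules are definable. In particular, $B^\times\cong\{(x,y)\in B\times B\mid xy=1\}$ is the group of $k$-points of a commutative affine algebraic group.
\end{lemma}

\begin{proof}
By Cohen's Structure Theorem, $A$ is a finite algebra over the ring $W(k)$ of Witt vectors. Thus $B\cong\bigoplus_i W_{n_i}(k)$ as a $W(k)$-module. In Witt coordinates, the ring operations are given by the Witt polynomials and finitely many structure constants. An $A$-submodule is the set of $W_n(k)$-linear combinations of finitely many elements, where $n=\max n_i$, so it is definable. Since $k$ is infinite, the ring axioms hold as polynomial identities, and the last assertion follows.
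\end{proof}

\section{Monoids of ideals of weakly Krull Mori domains}\label{4}

We first treat the local case, and we keep the following notation until the end of the proof of Proposition \ref{local}. Let $(R,\mathfrak m)$ be a local order of rank $s\le2$ with residue field $k$, quotient field $Q$, and integral closure $D$. Let $q_1,\ldots,q_s$ represent the primes of $D$, with valuations $\vv_1,\ldots,\vv_s$. Fix $\alpha\in\N$ with
\[
\mathfrak a=(q_1\cdots q_s)^\alpha D\subset\mathfrak m .
\]
If $s=2$, we choose the primes such that $q_1\equiv1\bmod q_2^\alpha$ and $q_2\equiv1\bmod q_1^\alpha$. Let $H=\I^*(R)$, or let $H=\I_r(R)$ for an ideal system $r$, and put $\widetilde H=\{xI\mid x\in Q^\times,\ I\in H\}$. The $r$-product in $\widetilde H$ is written as $IJ$.

For a nonzero fractional ideal $I$, let $\vv_i(I)$ be the minimum of $\vv_i$ on $I$. Since $D=(R:(R:D))$ is divisorial, $\vv_i$ is additive on $\widetilde H$. It is positive on proper ideals, so $H$ is a reduced atomic monoid with finite sets of lengths. Every $I\in\widetilde H$ with $\vv_i(I)\ge\alpha$ for all $i$ belongs to $H\setminus\{R\}$.

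A group is not the union of two proper subgroups. Therefore each nonzero fractional ideal $I$ has a \emph{leading element}, that is, an $x\in I$ with $\vv_i(x)=\vv_i(I)$ for all $i$. If $IJ$ is principal and $x,y$ are leading elements of $I,J$, then $IJ=xyR$ and hence $I=xR$. So divisors of principal ideals are principal. We fix a leading element $w$ of $\mathfrak m$ and put $\mu_i=\vv_i(w)\le\alpha$. Every $I\in H$ with $\vv_i(I)=\mu_i$ for some $i$ is an atom.

The first part of the next lemma is an analogue for ideals of \cite[Proposition 4.4]{Ha}.

\begin{lemma}\label{two}
Let $s=2$. For $\{i,j\}=\{1,2\}$ let $\Omega_i$ be the group of all $x\in Q^\times$ with $\vv_j(x-1)\ge\alpha$.
\begin{enumerate}
\item If $U$ is an atom of $H$, $x\in\Omega_i$, and $\vv_i(U),\vv_i(xU)\ge2\alpha$, then $xU$ is an atom of $H$.
\item There is a $C_0\in\N$ with the following property: if $I\in\widetilde H$, $n\ge C_0$, and
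\begin{equation}\label{inner}
\vv_i(I)\ge n\mu_i+C_0\quad\text{for both } i\in\{1,2\},
\end{equation}
then $I\in H$ and $n\in\mathsf L(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $J\in H$, $y\in\Omega_i$, and $\vv_i(J),\vv_i(yJ)\ge\alpha$, then $(y-1)J\subset\mathfrak a$, whence $yJ\in H\setminus\{R\}$. In particular, $xU\in H\setminus\{R\}$. Assume that $xU=JJ'$ with $J,J'\in H\setminus\{R\}$, say $\vv_i(J)\ge\alpha$. Since $q_i\in\Omega_i$, we may move a power of $q_i$ from $J'$ to $J$ and suppose that $\vv_i(J')\le\alpha$. Then $\vv_i(x^{-1}J)\ge\alpha$, and $U=(x^{-1}J)J'$ is not an atom, a contradiction.

2. The element $q_i^{2\alpha^2}q_j^\alpha$ is a product of at most $\alpha$ irreducible elements of $R$, so one of them, say $u_i$, has $\vv_i(u_i)\ge2\alpha$. Put $C_0=\alpha+\max_i\vv_i(u_1u_2)\ge\alpha+2$. Write $I=bJ$ with $b\in Q^\times$ and $\vv_1(J)=\vv_2(J)=\alpha$. Then $J\in H$ has a factorization of some length $l\le\alpha$. By \eqref{inner}, we have $c=b/(u_1u_2w^{n-l-2})\in D$. The Chinese Remainder Theorem gives $c=c_1c_2$ with $c_i\in D\cap\Omega_i$. By 1, the equation $I=(c_1u_1R)(c_2u_2R)(wR)^{n-l-2}J$ yields a factorization of length $n$.
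\end{proof}

\begin{definition}
Put $q=q_s$. An atom $U$ of $H$ is \emph{regular} if $\vv_s(U)\le2\alpha$ and, in case $s=2$, also $\vv_1(U)=\mu_1$. Its \emph{type} is $\vv_s(U)\in[1,2\alpha]$. If $s=1$, we put $\xi=1$. If $s=2$, let $j^*$ be the largest type of a regular principal atom, and choose $\xi\in D$ such that $\xi q^{j^*}R$ is an atom of this kind and type.

Let $I\in H$. A regular atom $U$ of type $j$ has the \emph{label} $x\in D^\times$ (with respect to $I$) if $UI=\xi q^jxI$. We denote by $X_j(I)$ the set of all labels of regular atoms of type $j$.
\end{definition}

The atom $wR$ is regular, so $j^*$ exists. If $s=1$, then all atoms are regular, because $I=(q^\alpha R)(q^{-\alpha}I)$ whenever $\vv_1(I)\ge2\alpha$. A regular atom $U$ has a label if and only if $UI\in Q^\times I$.

\begin{proposition}\label{labels}
Suppose that one of the following conditions holds.
\begin{enumerate}
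\item[(a)] $k$ is finite.
\item[(b)] $k$ has characteristic $p>0$ and is algebraic over $\mathbb F_p$ or algebraically closed, and we have $H=\I^*(R)$ or $s=2$.
\item[(c)] $k$ is algebraically closed of characteristic $p>0$, and $H=\I_r(R)$ with $r\in\{d,v\}$.
\end{enumerate}
Then there is an $N\in\N$ such that $X_j(I)^N$ is empty or a group for all $I\in H$ and $j\in[1,2\alpha]$.
\end{proposition}

\begin{proof}
Let $B=D/\mathfrak a$. The sets $X_j(I)$ are stable under $R^\times\supset1+\mathfrak a$, so they are preimages of subsets of $B^\times=D^\times/(1+\mathfrak a)$. If $k$ is finite, then so is $D^\times/R^\times$, and Lemma \ref{group} applies with $\Gamma=R^\times$.

Suppose that $k$ is infinite. We use Lemma \ref{witt} with $A=R/\mathfrak a$. When Lemma \ref{indec} is applied to an $R^\times$-stable set, we may take $R^\times\subset\Gamma\subset D^\times$. Let $\mathfrak r=q_1\cdots q_sD$ and $\Sigma=R^\times(1+\mathfrak r)$. Since $p\in\mathfrak r$, we have $x^{p^\alpha}\in R^\times$ for all $x\in\Sigma$.

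\case{1} Condition (b) holds.

Let $Y_j$ be the set of all $y\in D^\times$ for which $\xi q^jyR$ is an atom of $H$. We claim that $X_j(I)=Y_j\,(I:I)^\times$. The inclusion $\supset$ is clear. Conversely, let $U$ have type $j$ and label $x$, and let $\xi q^jy$ be a leading element of $U$. Then $y\in Y_j$, because $U$ is principal or $\vv_1(U)=\mu_1$. Moreover, $yx^{-1}\in(I:I)\cap D^\times=(I:I)^\times$, since $D$ is integral over $(I:I)$. This proves the claim. Thus it suffices to show that each of the finitely many nonempty sets $Y_j$ has a power which is a group.

Consider the $R$-modules $V_j=\{x\in D\mid\xi q^jx\in R\}\supset\mathfrak a$ and put $V_j^\times=V_j\cap D^\times$. Then
\[
Y_j=V_j^\times\quad\text{if } s=2,\qquad Y_j=V_j^\times\setminus\bigcup_{0<i<j}V_i^\times V_{j-i}^\times\quad\text{if }s=1 .
\]
Hence $Y_j$ is definable modulo $\mathfrak a$. Let $\Gamma$ be the group provided by Lemma \ref{indec}. By Lemma \ref{group}, it remains to show that the elements of $Y_j$ have finite order modulo $\Gamma$. If $k$ is algebraic over $\mathbb F_p$, then $B^\times$ is a torsion group and we are done. If $k$ is algebraically closed and $s=1$, then $D^\times=\Sigma$ and we are done as well.

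Let $k$ be algebraically closed and $s=2$. The image of $V_j$ in $D/\mathfrak r=k\times k$ is a subspace containing a unit. It contains the image of $q^{j^*-j}$, which is $(1,1)$ if $j=j^*$ and $(1,0)$ if $j<j^*$. So this subspace is the diagonal or all of $k\times k$. In the first case $Y_j\subset\Sigma$. In the second case $Y_j$ maps onto $D^\times/\Sigma\cong k^\times$. Then the image of $\Gamma$ has finite index in the divisible group $k^\times$, whence $\Gamma\Sigma=D^\times$. In both cases $Y_j\subset\Gamma\Sigma$, as required.

\case{2} Condition (c) holds and $s=1$.

Since $D^\times=\Sigma$, it suffices, by Lemmas \ref{group} and \ref{indec}, to show that the sets $X_j(I)$, for fixed $j$, belong modulo $\mathfrak a$ to one definable family. Every element of $\widetilde H$ is of the form $q^nM$, where $M$ is an $R$-module with $\mathfrak a\subset M\subset D$ and $M\cap D^\times\ne\emptyset$. Such a module is determined by a tuple of generators of $M/\mathfrak a$, whose size can be taken to be the length of the $R$-module $B$. We have $\mathfrak a\subset(R:M)\subset D$ and $M_v=\{x\in D\mid x(R:M)\subset R\}$. Hence inclusions, $r$-closures, $r$-products, and the conditions $q^iM\subset R$ for $i\in[1,2\alpha]$ are expressed by first-order formulas in such tuples. The same is then true for the condition that $q^jM$ is an atom. For $I=q^nM_0$, the set $X_j(I)$ consists of all $x\in D^\times$ such that $MM_0=xM_0$ for some atom $q^jM$. This is one formula, with the generators of $M_0/\mathfrak a$ as parameters.
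\end{proof}

Let $z\in\mathsf Z(I)$. A divisor $h$ of $z$ is called a \emph{head} of $z$ if $\pi(h)\in Q^\times I$ and $UI\in Q^\times I$ for every atom $U$ of the \emph{tail} $h^{-1}z$. Moving atoms from the tail to the head gives a head again. Let $\lambda$ be the length of the $R$-module $D/R$.

\begin{lemma}\label{head}
Every factorization in $H$ has a head of length at most $\lambda$.
\end{lemma}

\begin{proof}
Let $z=U_1\cdots U_n\in\mathsf Z(I)$, let $x_\nu$ be a leading element of $U_\nu$, and put $M_\nu=x_\nu^{-1}U_\nu$. Then $R\subset M_\nu\subset D$. Start with $P=R$, and replace $P$ by $PM_\nu$ as long as there is an unused index $\nu$ with $PM_\nu\ne P$. This stops after at most $\lambda$ steps. At the end $P=M_1\cdots M_n\in Q^\times I$, and $U_\nu I=x_\nu I$ for all unused $\nu$. So the atoms with used indices form a head.
\end{proof}

From now on we assume one of the conditions of Proposition \ref{labels}, and we fix $N$ as given there. If $\pi(h)\in Q^\times I$, and if $U_1,\ldots,U_n$ are regular atoms with types $j_\nu$ and labels $x_\nu$, then
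\begin{equation}\label{scalar}
\pi(hU_1\cdots U_n)=\xi^n\,q^{j_1+\ldots+j_n}\,x_1\cdots x_n\,\pi(h).
\end{equation}
If $X_j(I)\ne\emptyset$ and $\nu\in\N$, then each of the following operations on labelled atoms of type $j$ can be carried out without changing the product of the labels:
\begin{enumerate}
\item[(O1)] adding $\nu N$ atoms;
\item[(O2)] replacing $(\nu+1)N$ given atoms by $N$ atoms;
\item[(O3)] replacing $N+1$ given atoms by one prescribed labelled atom and $N$ further atoms.
\end{enumerate}
Indeed, with $X=X_j(I)$ we have $1\in X^{\nu N}=X^{(\nu+1)N}=X^N$ and $X^{N+1}X^{-1}\subset X^N$.

\begin{proposition}\label{key}
For every $E\in\N$ there is a $C\in\N$ with the following property. Let $I\in H$, $n\le l$, $z\in\mathsf Z_n(I)$, and $z'\in\mathsf Z_l(I)$. If $s=2$, suppose that $\vv_1(I)\le n\mu_1+E$. Then there are $y\sim_Cz$ and $y'\sim_Cz'$ with $\mathsf d(y,y')\le C(1+l-n)$.
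\end{proposition}

\begin{proof}
We modify $z$ and $z'$ in three stages. Each step preserves products and lengths, and its distance is bounded in terms of $H$ and $E$.

\smallskip
1. Suppose that $s=2$ and that two atoms $U,U'$ of $z$ have $\vv_2$-value greater than $2\alpha$. By Lemma \ref{two}.1, we can replace them by $q^{-\nu}U$ and $q^\nu U'$, where $\nu=\vv_2(U)-2\alpha$. So we may assume that $z$ has at most one atom $U_0$ with $\vv_s(U_0)>2\alpha$. Put $c_0=\vv_s(U_0)-2\alpha$ if there is one, and $c_0=0$ otherwise. For $s=2$, at most $E$ atoms of $z$ have $\vv_1$-value greater than $\mu_1$. Hence, for either value of $s$, Lemma \ref{head} gives a head of length at most $\Lambda=\lambda+E+1$ whose tail consists of regular atoms with labels. For $j\in[1,2\alpha]$ let $c_j$ be the number of atoms of type $j$ in the tail. We treat $z'$ in the same way and obtain vectors $c,c'\in\N_0^{[0,2\alpha]}$. For the homomorphism
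\[
\Phi(g)=\Big(\sum_{j\ge1}g_j,\ g_0+\sum_{j\ge1}jg_j\Big)
\]
we have $(n,\vv_s(I))-\Phi(c)\in[0,\Lambda]\times[0,2\alpha\Lambda]$, and similarly for $c'$ and $l$. Thus
\[
\|\Phi(c'-c)\|\le l-n+(2\alpha+1)\Lambda .
\]

2. Let $\mathcal G$ be given by Lemma \ref{graver} for $\Phi$ and $2N$. Suppose that $2Ng\sqsubseteq c'-c$ for some $g\in\mathcal G$, and assume first that $g_0\le0$. If $j\ge1$ and $g_j>0$, then $c_j'>0$, and (O1) adds $Ng_j$ atoms of type $j$ to the tail of $z$. If $j\ge1$ and $g_j<0$, then $c_j\ge2N|g_j|$, and (O2) lowers the number of atoms of type $j$ by $N|g_j|$. If $g_0<0$, then $c_0\ge2N|g_0|$, and we replace $U_0$ by $q^{Ng_0}U_0$, which is an atom by Lemma \ref{two}.1. We make all these changes at once. By \eqref{scalar} and $\Phi(g)=0$, the result lies in $\mathsf Z_n(I)$. Its distance from $z$ is at most $2N\|g\|$, it is again split into a head and a tail as in 1, and its vector is $c+Ng$. If $g_0>0$, we apply the same procedure to $z'$ and $-g$.

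In both cases $\|c'-c\|$ decreases and $\Phi(c'-c)$ is unchanged. By Lemma \ref{graver}, we reach $\|c'-c\|\le C_1(1+l-n)$ after finitely many steps, where $C_1$ depends only on $H$ and $E$.

\smallskip
3. Finally, we pair equal atoms of the two tails. Suppose that the tail of $z$ has more than $N$ unpaired atoms of type $j$ and that the tail of $z'$ has an unpaired atom $U$ of type $j$. Then (O3) produces a copy of $U$ in $z$, and we pair the two. By \eqref{scalar}, the product is still $I$. When this is no longer possible, each tail has at most $N+|c_j-c_j'|$ unpaired atoms of type $j$. So the resulting factorizations have distance at most $\Lambda+2\alpha N+\|c'-c\|$.
\end{proof}

\begin{proposition}\label{local}
Under each of the conditions of Proposition \ref{labels}, the monoid $H$ satisfies the Structure Theorem for Sets of Lengths, and $\ceq(H)$ and $\delta_w(H)$ are finite.
\end{proposition}

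\begin{proof}
We distinguish the two possible ranks.

\case{1} $s=1$.

Proposition \ref{key} gives $\ceq(H)\le C$ and $\delta_w(H)\le2C$. We verify the condition of Lemma \ref{known}.3 with $e=N(2\alpha)!$. Let $z,z'\in\mathsf Z(I)$, and choose heads of length at most $\lambda$. Call a type \emph{frequent} for a factorization if it occurs at least $2\alpha e+N$ times in its tail. All but at most $\Theta=\lambda+2\alpha(2\alpha e+N)$ atoms have a frequent type. Let $i$ be the largest frequent type for $z$, or $i=1$ if there is none. If no $j<i$ is frequent for $z'$, then
\[
i(|z'|-\Theta)\le\vv_1(I)\le i|z|+2\alpha\Theta .
\]
So if $|z'|-|z|>(2\alpha+1)\Theta$, then $i$ is frequent for $z$ and some $j<i$ is frequent for $z'$. The number $\tau=e/(i-j)$ is a multiple of $N$. Using (O2) and (O1), we lower the number of atoms of type $i$ in $z$ by $j\tau$ and add $i\tau$ atoms of type $j$. By \eqref{scalar} and $\xi=1$, this gives a factorization of $I$ of length $|z|+e$. The opposite change in $z'$ gives one of length $|z'|-e$.

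\case{2} $s=2$.

If $l\in\mathsf L(I)$, then $\vv_i(I)\ge l\mu_i$, and so $[C_0,l-C_0]\subset\mathsf L(I)$ by Lemma \ref{two}.2. Thus Lemma \ref{known}.3 applies with $e=C_0$ and $M=2C_0$. Next we prove the following assertion.

\claim{A} If $2C_0\le n\le l$, if \eqref{inner} holds, and if $z\in\mathsf Z_l(I)$, then there is a $z^*\in\mathsf Z_n(I)$ containing the atom $wR$ such that $\mathsf d(z,z^*)\le2C_0+l-n$.

\smallskip
Choose a divisor $y$ of $z$ of length $2C_0+l-n$ which, for each $i$, contains either at least $C_0$ or all of the atoms $U$ of $z$ with $\vv_i(U)>\mu_i$. In either event $\vv_i(\pi(y))\ge2C_0\mu_i+C_0$; in the second one this follows from $\vv_i(\pi(y))=\vv_i(I)-(n-2C_0)\mu_i$. By Lemma \ref{two}.2, $w^{-1}\pi(y)$ has a factorization of length $2C_0-1$. We replace $y$ by this factorization and $wR$, which proves {\bf A}.

Let $n\le l$ be in $\mathsf L(I)$. If \eqref{inner} fails, we number the primes such that it fails for $i=1$ (the conditions of Proposition \ref{labels} do not depend on the numbering). Then Proposition \ref{key} with $E=C_0$ gives the bounds needed for $\ceq(H)$ and $\delta_w(H)$.

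Suppose that \eqref{inner} holds. There are factorizations of lengths $n$ and $l$ at distance at most $2C_0+l-n$. This is trivial for $n\le2C_0$, and otherwise it follows from {\bf A}. Hence $\delta_w(H)<\infty$. It remains to show that $z\sim_{2C_0}z'$ for all $z,z'\in\mathsf Z_n(I)$. We use induction on $n$, the case $n\le2C_0$ being trivial. By {\bf A} we may assume that $z$ and $z'$ both contain $wR$. We remove this atom and apply the induction hypothesis to $w^{-1}I$ and $n-1$, which again satisfy \eqref{inner}.
\end{proof}

We can now prove our main finiteness result. For $r=v$, its assumption on the ideal system says that $R$ is a weakly Krull Mori domain, and for $r=d$ it says that $R$ is Noetherian of dimension at most one.

\begin{theorem}\label{main}
Let $R$ be a domain with $\mathfrak f=(R:\widehat R)\ne\{0\}$, and let $r$ be an ideal system such that $R$ is $r$-Noetherian and $r$-$\max(R)=\mathfrak X(R)$. Let $\mathcal P^*=\{\mathfrak p\in\mathfrak X(R)\mid\mathfrak p\supset\mathfrak f\}$. For each $\mathfrak p\in\mathcal P^*$, suppose that $R_{\mathfrak p}$ is Noetherian, that at most two primes of $\widehat R$ lie over $\mathfrak p$, and that the residue field $k(\mathfrak p)$ of $R_{\mathfrak p}$ has positive characteristic. Let $H$ be given by one of the following:
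\begin{enumerate}
\item[(a)] $H=\I_r(R)$, and all these fields are finite.
\item[(b)] $H=\I_v^*(R)$, and each of these fields is algebraic over a finite field or algebraically closed.
\item[(c)] $H=\I_r(R)$ with $r\in\{d,v\}$, and each of these fields is finite or algebraically closed.
\end{enumerate}
Then $\cmon(H)<\infty$ and $\delta_w(H)<\infty$, and $H$ satisfies the Structure Theorem for Sets of Lengths and the Structure Theorem for Unions.
\end{theorem}

\begin{proof}
The domain $R$ is weakly Krull and Mori, $\mathcal P^*$ is finite, and $R_{\mathfrak p}$ is a discrete valuation domain for $\mathfrak p\in\mathfrak X(R)\setminus\mathcal P^*$. For $\mathfrak p\in\mathcal P^*$, the ring $R_{\mathfrak p}$ is a local order of rank at most two (see \cite[Proposition 5.9]{GR} and its proof).

Localization is an isomorphism $\I_r(R)\to\coprod_{\mathfrak p\in\mathfrak X(R)}\I_{r_{\mathfrak p}}(R_{\mathfrak p})$. Indeed, every $r$-ideal is the intersection of its localizations, and a nonzero proper $r_{\mathfrak p}$-ideal contracts to a $\mathfrak p$-primary $r$-ideal (see the proofs of \cite[Proposition 4.7 and Lemma 4.12]{GR}). For $r=d$ or $r=v$, the system $r_{\mathfrak p}$ is the $d$-system or the $v$-system of $R_{\mathfrak p}$, respectively. Likewise, $\I_v^*(R)\cong\coprod_{\mathfrak p}\I^*(R_{\mathfrak p})$ (see the proof of \cite[Theorem 5.13]{GR}). So $H$ is the product of a free abelian monoid and finitely many monoids $H_{\mathfrak p}$ to which Proposition \ref{local} applies. Lemma \ref{known}.1 yields all assertions except the one on unions.

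If some $R_{\mathfrak p}$ has rank two, then Lemma \ref{two}.2 shows that $\mathcal U_n(H)$ contains all integers $l\ge C_0$ whenever $n\ge C_0$, and we are done. Otherwise, give the weight $\vv_1(U)/\mu_1$ to each atom $U$ of each $H_{\mathfrak p}$, and the weight $1$ to the atoms of the free factor. The weight extends additively to $H$. On atoms it is at least $1$ and has a maximum $\rho$, so $\rho_n(H)\le n\rho$. If $U\in H_{\mathfrak p}$ has weight $\rho$, then $(wR_{\mathfrak p})^l$ divides $U^n$ whenever $0\le l\le n\rho-\alpha$. Thus $\rho_n(H)-n\rho$ is bounded, and Lemma \ref{known}.2 applies.
\end{proof}

Part (b) contains \cite[Corollary 5.14]{GR}; for $\I_v^*(R)$ the new assertions are those on $\cmon$ and $\delta_w$ (for its sets of lengths see \cite{GK}). Part (a) contains the assertions of \cite[Theorem 4.15]{GR} on the monotone catenary degree and on unions. Indeed, under the hypothesis of that theorem each $R_{\mathfrak p}$ with $\mathfrak p\in\mathcal P^*$ is a Cohen--Kaplansky domain (\cite[Proposition 4.5 and Lemma 4.12]{GR}), hence a local order of rank one with finite residue field (\cite[Theorem 4.3]{AM}). We record two special cases of (c).

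\begin{corollary}
Let $R$ be an order in a quadratic number field, or the coordinate ring of an integral affine curve with at most two branches at each point over an algebraically closed field of positive characteristic. Then the monoid of all nonzero ideals of $R$ has finite monotone catenary degree and finite weak successive distance.
\end{corollary}

\section{Local domains with infinite monotone catenary degree}\label{5}

All our examples come from one construction. Let $K/k$ be a finite field extension, and let $D$ be the intersection of $s$ discrete valuation rings of $K(t)/K$. Let $g\ne0$ lie in the Jacobson radical of $D$, and let $V\subset D$ be a $k$-subspace containing $gD$. Then
\begin{equation}\label{ring}
R=k+gV
\end{equation}
is a ring containing $g^2D$, so $D$ is a finitely generated $R$-module. By the Eakin--Nagata Theorem, $R$ is Noetherian. Thus it is a local order of rank $s$ with maximal ideal $gV$, residue field $k$, and integral closure $D$.

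\begin{lemma}\label{theta}
Suppose that $k$ has characteristic zero, or that $k$ is neither separably closed nor algebraic over a finite field. Then there are a finite extension $K/k$, an $h\in\N$, and a unit $\theta$ of $B=K[t]/(t^h)$ such that $b=\dim_kB\ge3$ and the following holds.
\begin{enumerate}
\item $k[\theta^\nu]=B$ for all $\nu\in\N$.
\item For every $n\in\N$, the hyperplane $W=k+k\theta+\ldots+k\theta^{b-2}$ contains a unit $u$ with $u\theta^n\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero take $K=k$, $h=3$, $\theta=1+t$, and $u=1+\frac{1-n}2t$.

In positive characteristic, the nontrivial absolute Galois group of $k$ is infinite by the Artin--Schreier Theorem. So there is a separable extension $K=k(\gamma)$ of degree $b\ge3$. We take $h=1$. Since $k$ is not algebraic over a finite field, its algebraic closure has a valuation that is nontrivial on $k$. Choose $c\in k$ whose value is smaller than the values of all conjugates of $\gamma$, and put $\theta=\gamma+c$. The quotient of two distinct conjugates of $\theta$ is different from $1$ and has residue $1$. Since the characteristic is positive, it is not a root of unity. Hence $\theta^\nu$ has $b$ distinct conjugates, which proves 1. Finally, $W\cap\theta^{-n}W\ne\{0\}$ because $b\ge3$, and this proves 2.
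\end{proof}

\begin{proposition}\label{bad}
Let $k$ be as in Lemma \ref{theta}. Then there is a local order $R$ of rank two with residue field $k$ such that $\ceq(\I^*(R))=\infty$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{theta} and represent elements $\beta\in B$ by polynomials of degree less than $h$. Thus $\beta$ is a unit if and only if $\beta(0)\ne0$. Let $D$ be the semilocalization of $K[t]$ at $q_1=t-1$ and $q_2=t$, with valuations $\vv_1,\vv_2$, and let $g=q_1^2t^{4h}$. Let $V$ be the set of all $f\in D$ for which there are $c_0,c_1,c_2\in k$ and $\beta\in W$ with
\[
\begin{aligned}
f&\equiv c_0\theta+c_1t^h+c_2t^{2h}+\beta t^{3h}&&\bmod t^{4h},\\
f&\equiv c_0\theta(0)+c_1+c_2+\beta(0)q_1&&\bmod q_1^2 .
\end{aligned}
\]
All values of the parameters occur, by the Chinese Remainder Theorem. Define $R$ by \eqref{ring}.

For $0\ne f\in D$ let $\chi(f)$ be the class of $t^{-\vv_2(f)}f$ in $B^\times/k^\times$. The map $\chi$ is multiplicative and trivial on $R^\times$. Let $f\in V$. If $\vv_1(f)=0$, then some $c_i$ is nonzero, so $\chi(f)$ is the class of $1$ or of $\theta$. If $\vv_1(f)=1$, then $\beta$ is a unit, so $\chi(f)$ is the class of $1$, $\theta$, or $\beta$, all of which lie in $W$. In both cases $gf$ is irreducible, because $\vv_1(gf)<4$.

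Let $n\in\N$, and let $u$ be as in Lemma \ref{theta}.2. For $i\in[0,2]$ choose $y_i\in V$ with $c_i=1$ and all other parameters zero. Choose $x\in V$ with $c_0=c_1=c_2=0$ and $\beta=u\theta^n$. The unit $\varepsilon=y_1^2/(y_0y_2)$ of $D$ is congruent to $\theta^{-1}$ modulo $t^h$ and to $\theta(0)^{-1}$ modulo $q_1$. Hence $x'=\varepsilon^nx$ lies in $V$, with $\beta=u$. We obtain two factorizations
\[
a=(gx)(gy_1)^{2n}=(gx')(gy_0)^n(gy_2)^n .
\]
Consider any factorization $z$ of $a$ into $2n+1$ irreducible elements $gf_\nu$. Exactly one $f_\nu$ has $\vv_1$-value $1$, and the others have $\vv_1$-value $0$. Let $j(z)$ be the number of the latter for which $\chi(f_\nu)$ is the class of $\theta$. Then $\chi$ maps the exceptional factor to the class of $u\theta^{n-j(z)}$. Therefore $n-j(z)$ lies in
\[
S=\{i\in[0,n]\mid u\theta^i\in W\}.
\]
For the two displayed factorizations, $j(z)$ equals $0$ and $n$, and always $|j(z)-j(z')|\le\mathsf d(z,z')$.

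Assume that $\ceq(\I^*(R))=C<\infty$. Then $S$ contains $0$ and $n$, and consecutive elements of $S$ differ by at most $C$. If $n$ is large in terms of $C$ and $b$, van der Waerden's Theorem gives an arithmetical progression $i,i+\nu,\ldots,i+(b-1)\nu$ in $S$ with $\nu\ge1$. Thus $W\supset u\theta^ik[\theta^\nu]=B$, a contradiction.
\end{proof}

The next example explains the difference between conditions (b) and (c) in Theorem \ref{main}.

\begin{proposition}\label{allideals}
Let $k$ be an infinite algebraic extension of a finite field which is not algebraically closed. Then there is a local order $R$ of rank one with residue field $k$ such that $\ceq(\I(R))=\infty$.
\end{proposition}

\begin{proof}
Let $K\ne k$ be a finite extension, and let $X\subset K$ be a $k$-hyperplane with $1\notin X$. For $\gamma\in K\setminus k$ we have $X+\gamma X=K$, since otherwise $K/X$ would be a vector space over $k(\gamma)$. Let $D=K[t]_{(t)}$, and write its elements as power series $f=\sum f_it^i$. Define $R$ by \eqref{ring}, where $g=t^{31}$ and $V$ is given by the conditions
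\[
f_0,f_7\in k,\qquad f_9,f_{10},f_{25},f_{30}\in X,\qquad f_i=0\ \text{ for } i\in[1,22]\setminus\{7,9,10,14\}.
\]
The values below $23$ of elements of $V$ are $0,7,9,10,14$. Every atom of $\I(R)$ has value at most $92$, because $g^{-1}I\subset t^{62}D\subset gV$ for every ideal $I$ of larger value.

Fix $\omega\in K\setminus(X\cup k)$ and put $\eta=\omega^{-1}t^4$. Then $T=k+k\eta+t^8D$ is a ring containing $R$. If $u=xy$ in $D^\times$ and $y=1+y_2t^2+y_3t^3+\ldots$, then
\begin{equation}\label{coef}
x_2=u_2-u_0y_2\quad\text{and}\quad x_3=u_3-u_1y_2-u_0y_3 .
\end{equation}

\claim{A1} If $u\in D^\times$ and $t^{92}uT$ contains an atom $U$ of $\I(R)$, then $u_0\in k\cup k\omega$.

\smallskip
Otherwise $X+u_0X=\omega X+u_0X=K$. By \eqref{coef}, we can successively choose $y_2,y_3\in X$ and $y_7\in K$ such that $y=1+y_2t^2+y_3t^3+y_7t^7$ and $x=u/y$ satisfy $x_2\in X$, $x_3\in\omega X$, and $x_7=0$. Then $t^7y\in V$ and $t^{23}xT\subset V$. So $(gt^7y)^{-1}U\subset gV$, and $U$ is not an atom. This proves {\bf A1}.

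\claim{A2} The ideals $P=t^{92}(1+t^2)R$ and $P'=t^{92}\omega(1+t^3)(R+R\eta)$ are atoms of $\I(R)$.

\smallskip
Suppose that $u\in D^\times$, $u_0\notin X$, and $t^{30}u$ is a product of two elements of $V$. Their values cannot be $0$ and $30$, since this would give $u_0\in X$. So they are $7$ and $23$. After scaling by $k^\times$, the factors are $t^7y$ and $t^{23}x$ with $x,y$ as in \eqref{coef} and $x_2,y_2,y_3\in X$. For $u=1+t^2$ we would get $x_2=1-y_2\notin X$. Hence $P$ is an atom.

Assume that $P'=JJ'$ with proper ideals $J,J'$. Let $c,c'$ be leading elements of $J,J'$, and put $M=c^{-1}J$ and $M'=c'^{-1}J'$. Then $R\subset M,M'\subset MM'$. The module $MM'$ is a multiple of $R+R\eta$ by a unit of $D$. So it has two generators and its image in $D/gD$ has dimension two over $k$, whence this image is $MM'/gVMM'$. The images of $M$ and $M'$ cannot both be $k$. By Nakayama's Lemma we may therefore assume that $M'=MM'$, that is, $P'=cJ'$. For $u=\omega(1+t^3)$ this gives $t^{30}u=ff'$ with $f,f',f'\eta\in V$. As $11$ is not a value of $V$, we have $f'=t^{23}x$ with $x$ as above. By \eqref{coef}, the coefficient of $t^{30}$ in $f'\eta$ is $\omega^{-1}x_3=1-y_3\notin X$, a contradiction. This proves {\bf A2}.

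\smallskip
Put $T_0=R[\eta]\subset T$. Since $D^\times/R^\times$ is a torsion group and $\eta$ is integral over $R$, there is an $n\in\N$ with $P^n=t^{92n}R$ and $P'^n=t^{92n}T_0$. Thus
\[
I=t^{184n}T_0=P^nP'^n=P'^{2n}.
\]
Let $z\in\mathsf Z_{2n}(I)$. All atoms of $z$ have value $92$. Write them as $t^{92}M_\nu$, and choose $u^{(\nu)}\in M_\nu\cap D^\times$. Since $\prod_\nu M_\nu=T_0$, we have $\prod_\nu u^{(\nu)}\in T_0^\times$ and $M_\nu\subset u^{(\nu)}T_0$. So the class of $u_0^{(\nu)}$ in $K^\times/k^\times$ depends only on the atom, and the product of these classes is trivial. By {\bf A1}, each of them is the class of $1$ or of $\omega$. Hence the number of atoms of $z$ with class $\omega k^\times$ is a multiple of the order $m$ of $\omega k^\times$. This number takes both values $n$ and $2n$, and so $\ceq(\I(R))\ge m$.

The elements $\omega\in1+X$ represent infinitely many classes, and the locally cyclic torsion group $K^\times/k^\times$ has only finitely many elements of each order. Thus $m$ can be made arbitrarily large.
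\end{proof}

The other two local assumptions of Theorem \ref{main} are needed over every field. With a finite residue field, an example of rank three was first given by Hassler (\cite[Example 6.3]{Ha}).

\begin{proposition}\label{other}
Let $k$ be any field. In each of the following classes there is a domain $R$ with residue field $k$ and $\ceq(\I^*(R))=\infty$:
\begin{enumerate}
\item local orders of rank three;
\item one-dimensional local Mori domains with nonzero conductor for which $\widehat R$ has two maximal ideals.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $D\subset k(t)$ belong to the places $0,1,\infty$, with primes $q_1,q_2,q_3$. Denote the expansions of $f\in D$ at these places by $\sum a_iq_1^i$, $\sum b_iq_2^i$, and $\sum c_iq_3^i$. We use \eqref{ring} with $g=(q_1q_2q_3)^3$ and with $V$ given by
\[
a_0=b_0+c_0=b_1=c_1\quad\text{and}\quad a_1=b_2+c_2 .
\]
On $V$, the condition $\vv_1=0$ implies $\vv_2+\vv_3\le1$, and $\vv_1=1$ implies $\min\{\vv_2,\vv_3\}\le2$. Choose $y,y'\in V$ whose expansions modulo $g$ are $(1,q_2,1+q_3)$ and $(1,1+q_2,q_3)$. For $n\in\N$ choose $f\in D$ whose expansions have the initial terms $q_1$, $q_2^{n+2}$, and $q_3^{n+2}$. Then $f/y^n$ and $f/y'^n$ lie in $V$.

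Whenever $f$ is a product of $n+1$ elements of $V$, the $n$ factors with $\vv_1=0$ either all have $(\vv_2,\vv_3)=(1,0)$ or all have $(\vv_2,\vv_3)=(0,1)$. So the factorizations of $g^{n+1}f$ of length $n+1$ fall into two nonempty classes, and factorizations from different classes have distance at least $n$.

2. Let $(R_1,\mathfrak m)$ be the ring constructed in Proposition \ref{bad} for a rational function field over $k$, and put $R=k+\mathfrak m$. This is a one-dimensional local domain with nonzero conductor and $\widehat R=\overline{R_1}$. A nonprincipal divisorial ideal $J$ of $R$ satisfies $JJ^{-1}\subset\mathfrak m$, so $J=(\mathfrak m:J^{-1})$ is an ideal of the Noetherian ring $R_1$. The valuations show that $R$ satisfies the ascending chain condition on principal ideals. Hence $R$ is Mori. The rings $R$ and $R_1$ have the same irreducible elements, and the proof of Proposition \ref{bad} applies to $R$ without change.
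\end{proof}

Combining the results of the last two sections, we obtain the classification of residue fields.

\begin{theorem}\label{class}
Let $k$ be a field which is perfect or not separably closed.
\begin{enumerate}
\item We have $\cmon(\I^*(R))<\infty$ for all local orders $R$ of rank at most two with residue field $k$ if and only if $k$ is algebraic over a finite field or algebraically closed of positive characteristic.
\item We have $\cmon(\I(R))<\infty$ for all local orders $R$ of rank at most two with residue field $k$ if and only if $k$ is finite or algebraically closed of positive characteristic.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are sufficient by Theorem \ref{main}. Suppose that $k$ fails the condition in 1. A perfect separably closed field is algebraically closed, so $k$ satisfies the hypothesis of Lemma \ref{theta}. Proposition \ref{bad} gives a local order with $\cmon(\I^*(R))=\infty$. Since divisors of principal ideals are principal, we also have $\cmon(\I(R))=\infty$. If $k$ satisfies the condition in 1 but not the one in 2, then Proposition \ref{allideals} applies.
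\end{proof}

We do not know whether Theorem \ref{main} extends to imperfect separably closed residue fields.

\end{document}
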